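# Minimal Confounder Selection: Time-Varying Treatments and the Optimal Number of Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $p$ covariates that control for confounding, one would like to discard the unnecessary ones without knowing the causal graph. Guo, Lundborg and Zhao showed that, for a single binary treatment, alternating two Markov boundaries yields a minimal sufficient adjustment set. We extend their theorem to any number $K$ of treatment times and replace its positivity assumption by overlap. Our elimination procedure can reach every minimal set, and it decides whether any given subset is sufficient. We also determine the cost of the problem. Finding a minimal set takes $\Theta(p^2)$ conditional independence tests uniformly in $K$, and $(1/2+o(1))p^2$ tests for each fixed $K$. For $K=1$, finding a smallest set takes $\varphi^p$ tests up to polynomial factors, where $\varphi$ is the golden ratio.

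## 1. Introduction

Analysts of observational data often start from a long list of covariates that is believed to control for confounding. A shorter list is cheaper to collect and easier to model. When the causal graph is unknown, the reduction has to be guided by the data, usually through tests of conditional independence.

For a treatment given at one time, Robins (1997, Theorem 4.3) justified discarding covariates that are irrelevant to the treatment or to the outcome. De Luna, Waernbaum and Richardson (2011) obtained in this way sets from which no single covariate can be removed. Guo, Lundborg and Zhao (2022, Theorem 2) proved that alternating the treatment and outcome Markov boundaries ends in a set with no sufficient proper subset. They assume a binary treatment, a positive joint density and faithfulness. On the graphical side, Tian, Paz and Pearl (1998) showed that a d-separator is minimal if no single vertex can be removed. Pearl and Paz (2014) used that work to connect adjustment sets by testable single-variable steps.

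For time-varying treatments, Dawid and Didelez (2010) gave two conditions under which covariates may be omitted, called sequential randomization and sequential irrelevance; see also Dawid and Constantinou (2014). Methods for constructing or improving time-dependent adjustment sets start from a known graph (Pearl and Robins, 1995; Rotnitzky and Smucler, 2020; Jung, Park and Lee, 2024; Adenyo et al., 2024). We know of no minimality theorem for data-driven selection in this setting.

Another question is how many tests are needed. Bounds are available for learning a whole graph (Franquesa Monés, Zhang and Uhler, 2026). There are also procedures that search for an adjustment set when none is given (Entner, Hoyer and Spirtes, 2013; Liu et al., 2026). Neither line of work determines the cost of reducing a given set.

In this article we prove the minimality theorem for time-varying treatments (Theorem 1) and give matching upper and lower bounds on the number of tests (Theorems 2 and 3). Section 2 states the objectives, Section 3 the methods and results, and Section 4 their limitations. All proofs are in the Appendix. We identify a random vector with its set of coordinates, and write $v$ for $\{v\}$.

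## 2. Objectives of confounder selection over time

The variables are recorded in the order
$$S_1,\ A_1,\ S_2,\ A_2,\ \dots,\ S_K,\ A_K,\ Y.$$
Each treatment $A_k$ has finitely many levels. Each $S_k$ is a possibly empty block of covariates, and $S=S_1\cup\dots\cup S_K$ has $p$ elements. Let $t(v)=k$ for $v\in S_k$, and $t(Y)=K+1$.

For $C\subseteq S$, put $C_k=C\cap S_k$ for $k\le K$, $C_{K+1}=\{Y\}$ and $C^+=C\cup\{Y\}$. Subscripts such as $\le k$ and $>k$ denote unions over the corresponding times. In particular, $C_{>k}$ contains $Y$ for every $k\le K$.

For a treatment sequence $a$, let $v(a)$ be the potential value of $v\in S^+$. We assume consistency: $v(a)=v$ on the event $\{A_{<t(v)}=a_{<t(v)}\}$.

### 2.1 Primary objective

**Definition 1.** A set $C\subseteq S$ is a *sufficient adjustment set* if, for every $a$ and every $k\le K$,
$$C_{>k}(a)\perp\!\!\!\perp A_k\mid C_{\le k},\ A_{<k}=a_{<k}. \tag{1}$$

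This is sequential ignorability in the form that justifies the g-formula for both static and dynamic regimes (Robins, 1986; Richardson and Robins, 2013). For $K=1$ it reads $Y(a)\perp\!\!\!\perp A\mid C$, as in Guo et al. (2022). The primary objective is to preserve (1) while covariates are discarded.

**Assumption 1.** The full set $S$ is sufficient.

**Assumption 2 (Overlap).** For every $k$ and every level $a_k$, we have $\mathbb P(A_k=a_k\mid S_{\le k},A_{<k})>0$ almost surely.

Unlike positivity of the joint density, overlap allows deterministic relations among the covariates.

### 2.2 Secondary objectives

A sufficient set is *minimal* if none of its proper subsets is sufficient. It is *smallest* if no sufficient subset of $S$ has fewer elements.

We want to find such sets with few tests. A *test* is an exact answer to a question "$U\perp\!\!\!\perp W\mid R$?", where $U,W,R$ are any disjoint sets of observed variables. A procedure knows the temporal blocks, chooses its tests adaptively, and has no other information.

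## 3. Approaches to confounder selection over time

### 3.1 Methods that preserve sufficiency

For each covariate we record the first treatment and the last block that it helps to predict.

**Definition 2.** For $v\in C\subseteq S$, let
$$
\begin{aligned}
\alpha_C(v)&=\min\{k:\ t(v)\le k\le K,\ \ A_k\not\perp\!\!\!\perp v\mid A_{<k},\,C_{\le k}\setminus v\},\\
\beta_C(v)&=\max\{k:\ t(v)<k\le K+1,\ \ C_k\not\perp\!\!\!\perp v\mid A_{<k},\,C_{<k}\setminus v\}.
\end{aligned}
$$
An empty minimum is $K+1$ and an empty maximum is $t(v)$. We call $v$ *dispensable* in $C$ if $\beta_C(v)\le\alpha_C(v)$.

Thus $v$ is kept only if it predicts both a treatment and a retained covariate block, or the outcome, recorded after that treatment. The extreme cases $\alpha_C(v)=K+1$ and $\beta_C(v)=t(v)$ correspond to sequential randomization and sequential irrelevance.

**Lemma 1 (Soundness).** *Under Assumption 2, if $C$ is sufficient and $v$ is dispensable in $C$, then $C\setminus v$ is sufficient.*

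**Example 1.** Let $S_1=\{v\}$ and $S_2=\{w\}$, with edges $v\to w\leftarrow A_1$, $v\to A_2\leftarrow w$ and $w\to Y\leftarrow A_2$. In a faithful distribution $\alpha_S(v)=\beta_S(v)=2$. So $v$ is dispensable, although neither extreme case applies. If we add $v\to A_1$, then $\alpha_S(v)=1$. Now $v$ is kept, even though it does not predict $Y$ given the other variables.

**Remark 1.** For $K=1$, Lemma 1 shows that outcome Markov blankets remain sufficient for a treatment with any finite number of levels. The binary restriction discussed in Remark 1 of Guo et al. (2022) is therefore not needed.

### 3.2 Methods that reach a minimal set

The following procedure allows a set $I$ of covariates, such as effect modifiers, to be protected from deletion.

> **Algorithm 1.** *Input:* $I\subseteq S$.
>
> 1. Set $C\leftarrow S$.
> 2. While some $v\in C\setminus I$ is dispensable in $C$, choose one and set $C\leftarrow C\setminus v$.
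> 3. Return $C$.

To analyze it, let $\mathcal G$ be an unknown DAG on the observed variables and any finite set of hidden variables. No directed path leads from an observed variable to one in an earlier block. Let $\mathcal D$ be $\mathcal G$ with all edges out of treatments deleted. This is the random part of the single-world intervention graph (SWIG). We call $C$ a *back-door set* if the d-separations
$$A_k\perp_{\mathcal D}C_{>k}\mid A_{<k},\,C_{\le k},\qquad k=1,\dots,K, \tag{2}$$
all hold.

**Assumption 3.** Every d-separation among observed variables in $\mathcal G$ is a conditional independence. A subset of $S$ is sufficient if and only if it is a back-door set.

Everything here except the "only if" follows from the SWIG Markov property (Richardson and Robins, 2013). The "only if" requires faithfulness for the statements (1) alone.

**Theorem 1 (Minimal sufficient adjustment sets).** *Under Assumptions 1 and 2, every output of Algorithm 1 is sufficient. If Assumption 3 also holds, then:*

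(a) *A sufficient set is minimal if and only if it has no dispensable element.*

(b) *As the choices in step 2 vary, the outputs are exactly the minimal members of the family of sufficient sets containing $I$.*

(c) *Whatever choices are made, the output equals $I$ if and only if $I$ is sufficient.*

For $K=1$, the two alternating procedures of Guo et al. (2022) are particular runs of Algorithm 1 with $I=\emptyset$, and their hypotheses imply ours. Their Theorem 2 is thus a special case.

The difficulty for $K>1$ is that one deletion must respect all $K$ conditions in (2). A covariate is conditioned on in some of these conditions and is part of the outcome in the others.

### 3.3 Methods that use the fewest tests

Recomputing $\alpha$ and $\beta$ after every deletion takes $O(Kp^2)$ tests. The factor $K$ can be removed under the following assumption.

**Assumption 4.** The observed distribution is faithful to $\mathcal G$.

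For $k\le K$, define
$$P_k(C)=\{v\in C:\alpha_C(v)\le k\},\qquad Q_k(C)=\{v\in C:\beta_C(v)>k\}.$$
A covariate is dispensable exactly when it lies in no $P_k\cap Q_k$. Deleting one covariate can move others into or out of these sets. For a dispensable $u$, let $g(u)$ be the least $k$ such that deleting $u$ adds an element to $P_k$ or $Q_k$. Put $g(u)=K+1$ if there is no such $k$. We use the following rule in step 2:
$$\text{delete a dispensable }u\notin I\text{ with the largest }g(u). \tag{3}$$

A preference for deletions that create no new dependence also underlies recursive structure learning (Mokhtarian et al., 2021). Here it ensures that a covariate enters each $P_k$ or $Q_k$ at most once, and leaves it at most once.

Let $N(p,K)$ be the least worst-case number of tests with which a deterministic procedure finds a minimal sufficient set. The worst case is over all allocations of the covariates to blocks and all models satisfying Assumptions 1–4.

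**Theorem 2 (Number of tests).** *For all $p\ge2$ and $K\ge1$,*
$$\binom p2\ \le\ N(p,K)\ \le\ \min\Big\{7p^2+4p,\ \ \tfrac12p^2+O\big(Kp^{3/2}\log p\big)\Big\}.$$
*Both upper bounds are attained by polynomial-time implementations of Algorithm 1, and the first holds for every protected set $I$. Moreover, $N(p,1)\le\binom p2+2p$.*

*A randomized procedure that succeeds with probability at least $2/3$ needs at least $(1/6-1/p)\lfloor p^2/4\rfloor$ tests in the worst case.*

Hence $N(p,K)\sim p^2/2$ whenever $K=o(\sqrt p/\log p)$. The bound for $K=1$ is attained by the alternating procedure of Guo et al. (2022), which is therefore within $2p$ tests of optimal. The lower bounds use only two hidden variables.

### 3.4 Methods that find a smallest set

For $K=1$ and a known graph, a smallest set can be computed as a minimum cut (Tian et al., 1998). With tests alone, the problem is exponentially harder than finding a minimal set. Let $F_p$ be the Fibonacci numbers, with $F_1=F_2=1$. Then $F_p\sim\varphi^p/\sqrt5$, where $\varphi=(1+\sqrt5)/2$.

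**Theorem 3 (Smallest sufficient adjustment sets).** *Let $K=1$ and suppose Assumptions 1–4 hold. A smallest sufficient set can be found deterministically with $O(p^2F_p)$ tests. Any procedure that finds one with probability at least $2/3$ needs at least $2F_p/(3p)-1$ tests in the worst case.*

## 4. Discussion

One might hope to strengthen Theorem 1 in two further ways. The first is to drop Assumption 3. The second is to seek minimality for the weaker condition
$$Y(a)\perp\!\!\!\perp A_k\mid C_{\le k},\ A_{<k}=a_{<k}\qquad\text{for all }a,k, \tag{4}$$
which is enough for static regimes. Neither is possible.

**Proposition 1.** *No procedure that uses only tests can always find (a) a minimal sufficient set under Assumptions 1 and 2 alone, or (b) a set that is minimal for (4) under Assumptions 1–4 with $K=2$.*

Two questions remain open. We have not determined the leading constant of $N(p,K)$ when $K$ is comparable to $p$. Nor have we determined the base of the exponential in Theorem 3 for $K>1$. Finally, our tests are exact. With finite samples, a missed dependence can cause a necessary covariate to be deleted.

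## Appendix A. Conditional independence and soundness

We use the usual symmetry, decomposition, weak union and contraction properties. The intersection property is not used in this section.

**Proof of Lemma 1.** Fix $a$. Write $C'=C\setminus v$ and $E_k=\{A_{\le k}=a_{\le k}\}$. We check (1) for $C'$ at each $k$.

If $k<t(v)$, it follows by decomposition.

If $t(v)\le k<\alpha_C(v)$, then $A_k\perp\!\!\!\perp v\mid C'_{\le k},E_{k-1}$. Contraction with (1) gives the claim.

For the remaining $k$, we prove by downward induction from $K$ that
$$C_{>k}(a)\perp\!\!\!\perp (v,A_k)\mid C'_{\le k},\,E_{k-1}. \tag{5}$$
Since $k\ge\alpha_C(v)\ge\beta_C(v)$, we have $C_{k+1}\perp\!\!\!\perp v\mid C'_{\le k},E_k$. If $k<K$, the induction hypothesis also gives $C_{>k+1}(a)\perp\!\!\!\perp v\mid C'_{\le k},C_{k+1},E_k$. By contraction and consistency,
$$C_{>k}(a)\perp\!\!\!\perp v\mid C'_{\le k},\,E_k. \tag{6}$$

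Work under $\mathbb P(\cdot\mid E_{k-1})$, and let $F$ be a bounded function of $C_{>k}(a)$. By (1), $\mathbb E[F\mid C_{\le k},A_k]=h(C_{\le k})$ for some $h$. By (6), there is an $h'$ such that $h(C_{\le k})=h'(C'_{\le k})$ almost surely on $\{A_k=a_k\}$. The event on which these two functions differ is determined by $C_{\le k}$, so overlap makes it null. This proves (5), and hence (1) for $C'$. ∎

## Appendix B. Graphical results

In this appendix, $\perp$ and $\operatorname{An}$ refer to $\mathcal D$, and every vertex is its own ancestor. Except in the proof of Theorem 1, the quantities $\alpha,\beta,P_k,Q_k$ and dispensability are defined using d-separation in $\mathcal G$. The lemmas concern graphs only, and they allow each $A_k$ to be a set of vertices.

### B.1 Properties of d-separation

D-separation satisfies the four properties above, together with intersection and composition. It is also *weakly transitive*: if $U\perp W\mid R$ and $U\perp W\mid R,u$ for a vertex $u$, then $u\perp U\mid R$ or $u\perp W\mid R$ (Pearl, 1988, Theorem 11). Further, $U\perp W\mid R$ holds exactly when $R$ separates $U$ from $W$ in the moral graph of $\operatorname{An}(U\cup W\cup R)$ (Lauritzen, 1996, Proposition 3.25).

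The following consequences are standard; for the first two, see Pearl and Robins (1995) and Tian et al. (1998).

**Lemma B.1.** *For disjoint sets and a further vertex $u$:*

(i) *If $U\perp W\mid R$ and $u\in\operatorname{An}(U\cup W\cup R)$, then $U\perp W\mid R,u$.*

(ii) *If $U\perp W\mid R,u$ and $u\notin\operatorname{An}(U\cup W\cup R)$, then $U\perp W\mid R$.*

(iii) *If $U\perp W\mid R,B$, then $U\perp B\mid R$ is equivalent to $U\perp B\mid R,W$.*

(iv) *If $U\perp W\mid R,u$, then $U\perp W\mid R$ holds if and only if $u\perp U\mid R$ or $u\perp W\mid R$.*

**Proof.** In (i) the moral graph is unchanged. In (ii) the new moral graph is a subgraph of the old one and omits $u$. Under the premise of (iii), both statements are equivalent to $U\perp B,W\mid R$, by contraction and intersection respectively. In (iv), one direction is weak transitivity and the other is contraction. ∎

**Lemma B.2.** *Let $k\le K+1$, $A_{<k}\subseteq R$ and $W\cup R\subseteq A_{<k}\cup S_{\le k}$. Suppose $U\subseteq S_{\le k}$ or $U=A_k$. Then $R$ d-separates $U$ from $W$ in $\mathcal G$ if and only if it does so in $\mathcal D$.*

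**Proof.** Separation passes from $\mathcal G$ to its subgraph $\mathcal D$. Conversely, take a shortest d-connecting path in $\mathcal G$, together with shortest directed paths from its colliders to $R$. We show that none of these uses an edge out of a treatment vertex $x$. This is clear for $x\in R$.

Any other treatment vertex $x$ is not an ancestor of $W\cup R$, so it lies on none of the directed paths. Suppose the connecting path has an edge out of $x$. Following the path in that direction, we can neither meet a collider nor end in $W$. So $x$ is a proper ancestor of the endpoint in $U$, which forces $x\in A_k=U$. The subpath from $x$ to $W$ is then a shorter connecting path, a contradiction. ∎

In particular, the statements in Definition 2 can be read in $\mathcal D$.

### B.2 Minimality

By induction on $k$, using weak union and contraction, the system (2) is equivalent to
$$A_{\le k}\perp C_{>k}\mid C_{\le k},\qquad k=1,\dots,K. \tag{7}$$
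Call distinct $u,w\in C^+$ *neighbors*, written $u\sim w$, if $u\not\perp w\mid C^+\setminus\{u,w\}$. By weak union and intersection, $u$ has no neighbor in $B\subseteq C^+\setminus u$ exactly when $u\perp B\mid C^+\setminus(B\cup u)$.

**Lemma B.3.** *Let $C$ be a back-door set and $v\in C$.*

(a) *$v\notin P_k(C)$ if and only if $v\perp A_{\le k}\mid C^+\setminus v$.*

(b) *$v\notin Q_k(C)$ if and only if $t(v)\le k$ and $v\perp C_{>k}\mid C_{\le k}\setminus v$. Hence $\beta_C(v)$ is the largest time among $v$ and its neighbors.*

(c) *$C\setminus v$ is a back-door set if and only if $v$ is dispensable.*

**Proof.** (a) The separation is equivalent to $A_j\perp v\mid A_{<j},C^+\setminus v$ for all $j\le k$. For $j<t(v)$, this follows from (2) by weak union. For $j\ge t(v)$, condition (2) and Lemma B.1(iii) make it equivalent to $A_j\perp v\mid A_{<j},C_{\le j}\setminus v$.

(b) For $t(v)\le k$, the separation is equivalent to $C_j\perp v\mid C_{<j}\setminus v$ for all $j>k$. By (7), $C_j\perp A_{<j}\mid C_{<j}$. So Lemma B.1(iii) shows that adding $A_{<j}$ to the conditioning set gives an equivalent statement.

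(c) For $k<t(v)$, we have $v\notin P_k$, and (7) passes to $C\setminus v$ by decomposition. For $k\ge t(v)$, apply Lemma B.1(iii) and (iv) with $U=A_{\le k}$, $W=C_{>k}$ and $R=C_{\le k}\setminus v$. By (a) and (b), condition $k$ passes to $C\setminus v$ exactly when $v\notin P_k\cap Q_k$. ∎

The next lemma finds a deletion that works at all times simultaneously. For $B\subseteq S$, define
$$\tau_B(v)=\min\{k:\ t(v)\le k\le K,\ v\in\operatorname{An}(A_{\le k}\cup B^+)\},$$
with $\tau_B(v)=K+1$ if there is no such $k$.

**Lemma B.4.** *Let $B\subsetneq C$ be back-door sets. Among the maximizers of $\tau_B$ on $C\setminus B$, let $u$ be last in a topological order. Then*
$$u\notin\operatorname{An}\big(A_{\le k}\cup(C^+\setminus u)\big)\qquad\text{for }t(u)\le k<\tau_B(u), \tag{8}$$
*and $C\setminus u$ is a back-door set.*

**Proof.** A proper descendant $w\in C\setminus B$ of $u$ would have $t(w)\ge t(u)$, and so $\tau_B(w)\ge\tau_B(u)$. This contradicts the choice of $u$. Together with the definition of $\tau_B(u)$, this gives (8).

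We check (7) for $C\setminus u$. For $k<t(u)$, use decomposition. For $t(u)\le k<\tau_B(u)$, use (8) and Lemma B.1(ii).

For $k\ge\tau_B(u)$, every element of $C\setminus B$ has time at most $k$ and lies in $\operatorname{An}(A_{\le k}\cup B^+)$. Hence $C_{>k}=B_{>k}$. Starting from (7) for $B$, Lemma B.1(i) lets us add the elements of $C\setminus(B\cup u)$ to the conditioning set. ∎

**Proof of Theorem 1.** The first claim follows by iterating Lemma 1.

Under Assumption 3, let $B\subsetneq C$ be sufficient. By Lemmas B.4 and B.3(c), some $u\in C\setminus B$ is dispensable in the graphical sense. Passing from d-separation to independence can only increase $\alpha_C(u)$ and decrease $\beta_C(u)$. Therefore
$$\text{if }B\subsetneq C\text{ are sufficient, some element of }C\setminus B\text{ is dispensable in }C. \tag{9}$$

Part (a) follows from (9) and Lemma 1. By (9), no output properly contains a sufficient superset of $I$. Conversely, let $B$ be minimal among the sufficient supersets of $I$. By (9) and Lemma 1, the algorithm can delete elements outside $B$ until it reaches $B$. It stops there, by Lemma 1 and minimality. This proves (b), and (c) follows. ∎

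### B.3 The effect of a deletion

**Lemma B.5.** *Let $u$ be dispensable in a back-door set $C$, and put $C'=C\setminus u$. Let $T$ denote either $P_k$ or $Q_k$.*

(a) *An element $v\in C'\setminus T(C)$ belongs to $T(C')$ if and only if $u\in T(C)$ and $u\sim v$.*

(b) *If $u\notin T(C)$, then $T(C')=T(C)$.*

(c) *Given $\beta_C(u)$, one d-separation among observed variables in $\mathcal G$ decides whether $u$ has a neighbor in a given set $B\subseteq C'$.*

**Proof.** Fix $v\in C'$. For $T=P_k$, take $U=A_{\le k}$ and $R=C^+\setminus\{u,v\}$. For $T=Q_k$ with $t(u),t(v)\le k$, take $U=C_{>k}$ and $R=C_{\le k}\setminus\{u,v\}$. By Lemma B.3, the statements $v\notin T(C)$, $v\notin T(C')$ and $u\notin T(C)$ are respectively
$$U\perp v\mid R,u,\qquad U\perp v\mid R,\qquad U\perp u\mid R,v.$$
The statement $u\not\sim v$ is $u\perp v\mid R$ in the first case, and $u\perp v\mid R,U$ in the second. Now (a) follows from Lemma B.1(iii) and (iv), and (b) from Lemma B.1(iii).

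Two cases remain for $T=Q_k$. If $t(v)>k$, then $v\in Q_k$ both before and after the deletion. If $t(v)\le k<t(u)$, then $u\in Q_k(C)$, so only (a) needs checking. Here $v\notin Q_k(C)$ implies both $u\not\sim v$ and, by decomposition, $v\notin Q_k(C')$.

For (c), let $m=\beta_C(u)\le\alpha_C(u)$ and $B'=B\cap C_{\le m}$. Lemma B.3 and contraction give
$$u\perp A_{<m},C_{>m}\mid C_{\le m}\setminus u.$$
The vertex $u$ has no neighbor in $B$ exactly when $u\perp B'\mid C^+\setminus(B'\cup u)$. Two applications of Lemma B.1(iii) make this equivalent to
$$u\perp B'\mid A_{<m},\ C_{\le m}\setminus(B'\cup u).$$
Lemma B.2 transfers this statement to $\mathcal G$. ∎

**Lemma B.6.** *Consider consecutive deletions that start from a back-door set and follow rule (3). While a covariate is present, it enters each $P_k$ or $Q_k$ at most once and leaves it at most once.*

**Proof.** Let $B\supseteq I$ be the set after the last of these deletions. For each earlier set $C$, put $\kappa(C)=\max_{v\in C\setminus B}\tau_B(v)$. This number does not increase along the sequence. We show that in the deletion from $C$, entries occur only at levels $k\ge\kappa(C)$ and exits only at levels $k<\kappa(C)$. At each level all exits then precede all entries, which proves the lemma.

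*Entries.* Let $u^*$ be the element given by Lemma B.4. It is dispensable and lies outside $I$. For $k<t(u^*)$, we have $u^*\notin P_k$, and all neighbors of $u^*$ in $C$ lie in $Q_k$. By Lemma B.5(a), deleting $u^*$ causes no entry at these levels. For $t(u^*)\le k<\kappa(C)$, the separations in Lemma B.3(a) and (b) survive its deletion, by (8) and Lemma B.1(ii). Hence $g(u^*)\ge\kappa(C)$. The element $u$ chosen by (3) therefore also has $g(u)\ge\kappa(C)$.

*Exits.* Let $k\ge\kappa(C)$ and $C'=C\setminus u$. Since $u\in C\setminus B$, we have $t(u)\le k$ and $u\in\operatorname{An}(A_{\le k}\cup C'^+)$. Take $v\in C'$. If $v\notin P_k(C')$, Lemmas B.3(a) and B.1(i) give $v\notin P_k(C)$. If $v\notin Q_k(C')$, contraction with (7) for $C'$ gives
$$C_{>k}\perp v,A_{\le k}\mid C'_{\le k}\setminus v.$$
Lemma B.1(i) adds $u$ to the conditioning set, and decomposition gives $v\notin Q_k(C)$. ∎

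## Appendix C. Counting tests

Under Assumptions 3 and 4, tests report d-separation in $\mathcal G$, and the sufficient sets are the back-door sets.

### C.1 Upper bounds in Theorem 2

If $S_k=\emptyset$ for some $k\ge2$, condition $k-1$ in (7) follows from condition $k$. Grouping $A_{k-1}$ and $A_k$ into one set thus leaves the back-door sets unchanged. So we may assume $K\le p+1$.

**The uniform bound.** Compute all values of $\alpha$ and $\beta$, using at most $2pK$ tests. Suppose the current set $C$ has $n$ elements, of which $r$ are candidates for deletion. A deletion takes three steps.

1. *Choose $u$.* By Lemma B.5(a), $g(u)>k$ means that $u$ has no neighbor in
$$B_k(u)=\bigcup\big\{C\setminus T:\ T\in\{P_j(C),Q_j(C):j\le k\},\ u\in T\big\}.$$
By Lemma B.5(c), this takes one test. Start with $k=1$ and go through the candidates, increasing $k$ as long as $k\le K$ and the current candidate has $g(u)>k$. This finds a maximizer with at most $r+K$ tests.

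2. *Find the neighbors of $u$ in $C$.* This takes at most $n-1$ tests.

3. *Update $\alpha$ and $\beta$.* Put $\hat\alpha(v)=\min\{\alpha_C(v),\alpha_C(u)\}$ if $v\sim u$, and $\hat\alpha(v)=\alpha_C(v)$ otherwise. By Lemma B.5(a), the new value of $\alpha(v)$ is at least $\hat\alpha(v)$, with equality if $\hat\alpha(v)<\alpha_C(v)$. Scan the tests in Definition 2 upward from $\hat\alpha(v)$ until a dependence appears or the times run out. This costs at most one test, plus one for each $P_k$ that $v$ leaves. Update $\beta$ by the corresponding downward scan.

By Lemma B.6 there are at most $2pK$ exits in total. The number of tests is therefore at most
$$4pK+\sum_{n=1}^p(4n-3+K)=2p^2-p+5pK\le7p^2+4p.$$

**The leading constant.** Take $I=\emptyset$ and make three changes.

First, whenever $r\ge(K+1)\sqrt p$, at least $\sqrt p$ candidates share a value $m$ of $\beta$. Delete all of them and restart. This is valid because, by Lemma B.5(b), each of these deletions preserves $\beta\le m\le\alpha$ for the others. There are at most $\sqrt p$ restarts. By Lemma B.6, the total number of initialization tests, entries and exits is $O(Kp^{3/2})$. At every other deletion $r=O(K\sqrt p)$, so step 1 also costs $O(Kp^{3/2})$ in total.

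Second, step 2 only needs the neighbors in $B_K(u)$, and each of them enters some set. Binary search finds them with $O(\log p)$ tests each, plus one final test. The total cost is $O(Kp^{3/2}\log p)$.

Third, by Lemma B.5(b), $\alpha(v)$ needs a scan only if $\alpha_C(v)\ge\alpha_C(u)$, and $\beta(v)$ only if $\beta_C(v)\le\beta_C(u)$. Both inequalities can hold only if $v$ is dispensable. So step 3 needs at most $n+r$ scans.

Summing over the deletions gives $p^2/2+O(Kp^{3/2}\log p)$ tests.

**One treatment.** Alternate between passes of the treatment test and passes of the outcome test, deleting each covariate found independent. By Lemma B.5(b), repeating a pass immediately would delete nothing. We may therefore stop as soon as a pass other than the first deletes nothing. The cost is at most $p+p+(p-1)+\dots+1=\binom p2+2p$. ∎

### C.2 Lower bounds in Theorem 2

We first note that every graph in which $S$ is a back-door set has a model satisfying Assumptions 1–4. Take binary variables generated by structural equations with independent errors. Almost every choice of conditional probability tables is faithful to its DAG (Meek, 1995). This applies to the factual distribution on $\mathcal G$ and, for each $a$, to the counterfactual distribution on $\mathcal D$.

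Conditioning on a single stratum $A_{<k}=a_{<k}$ does not affect this. Independence in a stratum is a polynomial constraint on the tables of $\mathcal D$. By relabeling levels, it holds identically in one stratum only if it does so in all.

It suffices to treat $K=1$, since isolated treatments and empty blocks can be appended. Write $A=A_1$.

**The graphs.** For an ordering $\pi=(v_1,\dots,v_p)$ of $S$, put $V_j=\{v_1,\dots,v_j\}$. The graph $\mathcal G_\pi$ has hidden vertices $H_A,H_Y$ and the following edges:

- $v_i\to v_j$ for all $i<j$;
- $v_1\to A$, $v_1\to Y$ and $A\to Y$;
- $H_A\to A$, and $H_A\to v_j$ for even $j$;
- $H_Y\to Y$, and $H_Y\to v_j$ for odd $j\ge3$.

In the moral graph of $\mathcal D$, no edge joins $\{A,H_A\}$ to $\{Y,H_Y\}$. So $S$ is a back-door set. The set $\{v_1\}$ is also a back-door set, and every back-door set contains $v_1$. Hence $\{v_1\}$ is the unique minimal set.

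**Lemma C.1.** *Up to symmetry, the only nontrivial d-separations among observed variables in $\mathcal G_\pi$ are*
$$Y\perp_{\mathcal G_\pi}v_j\mid A,V_{j-1}\quad(j\text{ even}),\qquad A\perp_{\mathcal G_\pi}v_j\mid V_{j-1}\quad(j\ge3\text{ odd}).$$

**Proof.** Fix $j\ge2$. Let $X=Y$ for even $j$ and $X=A$ for odd $j$. Every observed pair not of the form $(X,v_j)$ is adjacent or shares a hidden parent.

Suppose $R$ separates $X$ from $v_j$. The path $X\leftarrow v_1\to v_j$ forces $v_1\in R$. If $j\ge3$, the path $X\leftarrow H_X\to v_{j-1}\to v_j$ forces $v_{j-1}\in R$. The paths
$$X\leftarrow H_X\to v_{j-1}\leftarrow v_i\to v_j,\qquad i<j-1,$$
then force $V_{j-1}\subseteq R$. No $v_l$ with $l>j$ lies in $R$, since it would open $X\leftarrow H_X\to v_{j+1}\leftarrow v_j$.

If $X=Y$, the path $Y\leftarrow A\leftarrow H_A\to v_j$ forces $A\in R$. If $X=A$, the path $A\to Y\leftarrow H_Y\to v_j$ forces $Y\notin R$. So $R$ is the stated set. It does separate, because it contains every other vertex adjacent to $\{X,H_X\}$ in the relevant moral graph.

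Finally, a separation between larger sets would give some pair two different separators, by decomposition and weak union. ∎

Thus every informative test is specified by a pair $(W,v)$ with $v\in W\subseteq S$ and $w=|W|\ge2$. Its answer is "independent" exactly when $(W,v)=(V_w,v_w)$.

**Deterministic procedures.** Let an adversary answer "dependent" whenever some ordering consistent with the previous answers permits it. Only these answers eliminate orderings. When a correct procedure stops, all surviving orderings have the same first element. Fix a survivor $\pi$.

For $2\le j\le p$, consider the $j-1$ orderings
$$\big(v_j,\ \text{a cyclic shift of }(v_1,\dots,v_{j-1}),\ v_{j+1},\dots,v_p\big).$$
Each was eliminated by a test $(W,v)$ that it satisfies and $\pi$ does not. Necessarily $2\le|W|\le j$. This test determines $j$, which is the largest index in $W$. It also determines the shift, because $v$ occupies position $|W|$. The eliminating tests are therefore distinct, and there are $\sum_{j=2}^p(j-1)=\binom p2$ of them.

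**Randomized procedures.** We use a resampling argument of the kind developed for local search by Aaronson (2006). Suppose at most $q$ tests are used. By fixing the random seed, we obtain a deterministic procedure that is correct on at least two thirds of the orderings.

Let $\pi$ be uniform, let $n=\lceil p/2\rceil$, and let $J$ be independent and uniform on $\{n+1,\dots,p\}$. Obtain $\pi'$ by uniformly permuting the first $J$ entries of $\pi$. The pair $(\pi,\pi')$ is exchangeable, and the two first entries agree with probability at most $2/p$.

The two runs therefore diverge with probability at least $1/3-2/p$. By exchangeability, with probability at least $1/6-1/p$, some test in the run on $\pi$ has answer "independent" for $\pi'$ and "dependent" for $\pi$.

Condition on $\pi$, and fix a test $(W,v)$ with $w=|W|$. These two answers require $J\ge w$. With $m=\max\{w,n+1\}$, their probability is at most
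$$
\frac1{p-n}\sum_{j\ge m}\frac1{w\binom jw}
=\frac1{(p-n)(w-1)\binom{m-1}{w-1}}
\le\frac1{n(p-n)}.
$$
The sum telescopes, since
$$\frac{w-1}{w\binom jw}=\binom{j-1}{w-1}^{-1}-\binom{j}{w-1}^{-1}.$$
The inequality uses $(w-1)\binom{m-1}{w-1}=(m-1)\binom{m-2}{w-2}\ge n$. A union bound now gives $q\ge(1/6-1/p)\lfloor p^2/4\rfloor$. ∎

### C.3 Smallest sets

**Proof of Theorem 3.** We use the identity $\sum_{0\le k<p/2}\binom{p-k-1}{k}=F_p$.

*Upper bound.* Every minimal back-door set lies in $\operatorname{An}(\{A,Y\})$. Otherwise its topologically last element outside that set could be deleted, by Lemma B.1(ii).

Find a minimal set $M$, and stop if it is empty. Otherwise go through all $B\subseteq S\setminus M$ with $|B|<|M|$. Their number is
$$\sum_{k<|M|}\binom{p-|M|}{k}\le F_p.$$
For each $B$, decide whether $W=M\cup B$ is sufficient. By Theorems 1(c) and 2, this takes $O(p^2)$ tests.

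If $W$ is sufficient, form the undirected graph on $W\cup\{A,Y\}$ that joins two vertices when they are d-connected in $\mathcal D$ given all the others. It has no edge between $A$ and $Y$. The other edges at $A$ are found by Lemma B.3(a), and the rest by Lemma B.2. This again takes $O(p^2)$ tests.

Let $\mathcal M$ be the moral graph of $\operatorname{An}(W\cup\{A,Y\})$. Our graph joins exactly the pairs connected in $\mathcal M$ by a path whose interior avoids $W\cup\{A,Y\}$. The two graphs therefore have the same $A$–$Y$ vertex cuts within $W$. Every such cut is a back-door set, because its own ancestral moral graph is a subgraph of $\mathcal M$. If $W\subseteq\operatorname{An}(\{A,Y\})$, these moral graphs coincide, so every back-door subset of $W$ is a cut.

Compute a minimum cut for each sufficient $W$, and return the smallest one found. The choice $B=\emptyset$ gives $M$. If a smallest set $C^\circ$ has fewer elements than $M$, then $B=C^\circ\setminus M$ is examined. The corresponding $W$ contains $C^\circ$, lies in $\operatorname{An}(\{A,Y\})$, and is sufficient by Lemma B.1(i). So the returned set is smallest.

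*Lower bound.* Choose $k$ with $\binom{p-k-1}{k}\ge F_p/p$, and fix $T\subseteq S$ with $|T|=k+1$. For each $k$-element set $B\subseteq S\setminus T$, put $D=S\setminus(T\cup B)$. Take a complete DAG on $S$ that orders $B$ before $T$ before $D$. Add all the edges
$$T\to A,\qquad B\to Y,\qquad A\to Y,\qquad H\to Y,\qquad H\to D,$$
where $H$ is hidden.

Both $S$ and $B$ are back-door sets. The paths $A\leftarrow x\leftarrow b\to Y$, with $x\in T$ and $b\in B$, show that every back-door set contains $T$ or $B$. Hence $B$ is the unique smallest set.

Only two kinds of observed pairs can be separated by an observed set $R$:

- The pair $(A,s)$ with $s\in S\setminus T$ is separated exactly when $T\subseteq R$ and $Y\notin R$. This does not depend on $B$.
- Separating $(Y,x)$ with $x\in T$ requires $B\subseteq R$, because of the paths $x\leftarrow b\to Y$. It also requires $D\cap R=\emptyset$, because of the paths $x\to d\leftarrow H\to Y$.

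Sets are d-separated exactly when all their pairs are. So each test has a default answer that is correct for every $B$, except possibly $B=R\cap(S\setminus T)$.

A deterministic procedure with $q$ tests thus follows its default run for all but at most $q$ sets $B$. It is correct for at most $q+1$ of the sets. Averaging over the random seed, success probability $2/3$ requires $q+1\ge2F_p/(3p)$. ∎

### C.4 Limits of conditional independence tests

**Proof of Proposition 1.** In each part we give two models that have the same test answers but require different outputs.

(a) Let $K=1$, and let $S$ consist of one four-level covariate $v=(v',v'')$ made of two bits. Generate $A$ from $v'$, and $Y(a)$ from $(a,v'')$, with independent errors and generic tables. Let the bits be independent in the first model and correlated in the second. Neither model has a nontrivial independence among $v,A,Y$. The minimal set is $\emptyset$ in the first and $\{v\}$ in the second.

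(b) Let $S_1=\{v\}$ and $S_2=\{w\}$, and let $H$ be hidden. The first graph has edges
$$v\to A_1\to Y,\qquad v\to w\to A_2\to Y,\qquad w\leftarrow H\to Y.$$
The second has the extra edge $v\to Y$. In both, $S$ is a back-door set. Choose generic models as in Section C.2.

The graphs agree on all d-separations that do not involve $Y$. Any statement involving $Y$ is read from the full moral graph. There $H$ is adjacent to every observed vertex, so no such nontrivial separation holds in either graph. The two models therefore give the same test answers.

Condition (4) at time 2 holds exactly when $w\in C$. At time 1, it always holds in the first model and requires $v\in C$ in the second. The unique minimal sets for (4) are thus $\{w\}$ and $\{v,w\}$. ∎
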